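\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\Res}{\operatorname*{Res}}
\renewcommand{\Re}{\operatorname{Re}}
\begin{document}

\title{From quantum Reissner-Nordstr\"om states \\ to sharp late-time laws of mass evaporation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This report determines the late-time mass distribution of a near-extremal Reissner-Nordstr\"om (RN) black hole radiating at fixed charge, keeping the full energy dependence of the Schwarzian emission rates. We prove convergence to the attractor found by Biggs and obtain the exact rate. For a massless scalar field we give in closed form every term of $\langle M\rangle/Q$ that precedes the first state-dependent one. Memory of the initial state then decays as $1/t$, although it decays exponentially in the low-energy approximation. For photons and photon pairs it decays as $t^{-2/3}$ and $t^{-0.176\ldots}$, with log-periodic oscillations.
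\end{abstract}

The quantum state of an evaporating charged black hole has been sought along two routes. The older one imposes the Wheeler-DeWitt equation on the apparent horizon \cite{tomi,pol,ho}. In this way Moniz \cite{moniz} obtained an approximate wave function and a mass law for an RN hole coupled to a complex scalar, with $Q$ constant and the gauge coupling neglected. That law contains a free separation constant, and its derivation needs $|Q|\ll M$. The approach to extremality, where the wave function was seen to oscillate rapidly, remained out of reach.

The newer route quantizes the Schwarzian mode of the near-extremal throat \cite{it}. Brown, Iliesiu, Penington and Usatyuk \cite{bipu} derived the emission rates from it, and found $M-M_0\sim t^{-2/5}$, $t^{-2/9}$ and $t^{-2/17}$ for scalars, photons and photon pairs. The work closest to ours is that of Biggs \cite{biggs}, who studied the master equation for the mass distribution with the rates {\em truncated} to their leading low-energy power. She solved the truncated scalar equation. For the other two channels she found self-similar solutions and checked numerically that they attract.

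Here we treat the untruncated equation. We prove that these solutions attract and find the exact rate (Theorem 1). We determine how fast the initial state is forgotten (Theorems 1 and 2). For the scalar field we also compute the complete state-independent part of the distribution (Theorem 3), which gives a mass law with no free constant in its first three terms.

Some of our tools come from fragmentation theory. For exactly homogeneous rates, explicit solutions and convergence to self-similarity are known \cite{zm,bc,bt}, as are bounds on the rate for certain kernels \cite{ccm}. The function $W$ below is of Bernstein-gamma type \cite{ps}, and oscillations due to complex roots occur in other splitting problems \cite{dm}. The Schwarzian rates are not homogeneous, and for the scalar field this changes the answer qualitatively.

We take the emission rates from refs.~\cite{bipu,biggs}. With $G=\hbar=c=1$ and $Q\gg1$, write
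\begin{equation}
M=M_0+\frac{k^2}{2\pi^2Q^3},\qquad k>0,
\end{equation}
where $M_0=Q$ for spin $j=0$ and $M_0=Q+3/(8Q^3)$ for $j=1/2$. The rate for passing from $k$ to $p<k$ by emitting one quantum is proportional to
\begin{equation}
(k^2-p^2)^n\prod_{\pm,\pm}\Gamma\Big(\Delta\pm\frac{ik}{\pi}\pm\frac{ip}{\pi}\Big)\;p\sinh(2p)\,dp .
\end{equation}
Here $(n,\Delta)=(1,1)$ for the s-wave of a massless scalar, and $(3,3)$ for a dipole photon emitted by a $j=1/2$ hole. A cold $j=0$ hole emits photons only in pairs, and then the power is $n=7$.

For a function $B$, define an operator $V_B$ on measures by
\begin{equation}
\int f\,d(V_B\mu)=c_n\int d\mu(k)\int_0^k p^2(k^2-p^2)^nB(k^2,p^2)\,[f(p)-f(k)]\,dp ,
\end{equation}
where $1/c_n=\int_0^1u^2(1-u^2)^ndu$. After a rescaling of time, the probability distribution $P(t)$ of $k$ obeys the master equation
\begin{equation}
\partial_tP=V_AP. \label{master}
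\end{equation}
Our standing assumptions are that $n\in\{1,3,7\}$, that $P(0)$ is supported in some $(0,K]$, and that $A(x,y)$ is smooth and positive on $0\le y\le x\le K^2$ with $A(0,0)=1$. As $k$ never increases, we may put $A=1$ for $k>K$.

For the scalar field $c_1=15/2$, and $|\Gamma(1+ix/\pi)|^2=x/\sinh x$ gives
\begin{equation}
A=\frac{k^2-p^2}{\sinh^2k-\sinh^2p}\,\frac{\sinh2p}{2p}. \label{As}
\end{equation}
For a complex scalar, $t$ is $2/(15\pi^7Q^7)$ times the asymptotic time. For the photon, (\ref{As}) is multiplied by
$\prod_\pm[1+(k\pm p)^2/\pi^2][1+(k\pm p)^2/4\pi^2]$.
In both cases the assumptions hold for every $K$. For photon pairs we take the smoothness of $A$ as a hypothesis. Physically, in both photon channels $K$ should lie below the threshold of the next allowed spin. The truncation of ref.~\cite{biggs} is $A\equiv1$, and we call its semigroup $S(t)$.

To begin with, we need a precise description of $S(t)$. Put
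\[
\alpha=2n+3,\qquad \hat\mu(s)=\int k^sd\mu,\qquad \|\mu\|_m=\int k^md|\mu| .
\]
Thus $\|\cdot\|_0$ is the total variation norm, and $S(t)$ does not increase $\|\cdot\|_m$ for $m\ge0$. A beta integral gives
\begin{equation}
\widehat{V_1\mu}(s)=-\phi(s)\hat\mu(s+\alpha),\qquad
\phi(s)=1-\prod_{j=0}^n\frac{3+2j}{s+3+2j}.
\end{equation}
The zeros of $\phi$ are $s_0=0$ and the following $s_1,\dots,s_n$:
\[
\begin{array}{ll}
n=1:& -8,\\
n=3:& -12,\quad -6\pm i\sqrt{26},\\
n=7:& -20,\quad -10\pm7.593\,i,\quad -17.004\pm5.314\,i,\quad -2.9955\pm5.3139\,i .
\end{array}
\]
The last line is rounded. It solves $(Y-100)(Y^3+16Y^2+3574Y+344484)=0$ with $Y=(s+10)^2$.

Let $Z=\{-5\}$ for $n=1$. For $n=3,7$ let $Z$ be the last conjugate pair listed. Write $\Re z=-\kappa$ for $z\in Z$, so that
\[
\kappa=5,\quad 6,\quad 2.9955\ldots\qquad\mbox{for }n=1,3,7 .
\]
Fix any $b\in(\kappa+\frac12,\kappa+1)$.

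The function
\begin{equation}
W(s)=\prod_{j=0}^n\frac{\Gamma((s-s_j)/\alpha)}{\Gamma((s+3+2j)/\alpha)}
\end{equation}
satisfies $W(s+\alpha)=\phi(s)W(s)$. Since $\sum s_j=-\sum(3+2j)$, Stirling's formula gives $W=1+O(1/|s|)$ in every right half-plane. For $n=1$ we have $W=(s+3)/s$. For $n=3,7$, $W$ vanishes at $-3$ and $-5$, and its poles in $\Re s\ge-b$ are simple and lie exactly at $\{0\}\cup Z$. In all cases $1/W$ is holomorphic for $\Re s>-3$.

We use the Paley-Wiener theorem in the following form. A function holomorphic near $\Re s\ge-c$ and $O(1/|s|)$ there equals $\int_0^1k^sh(k)\,dk/k$, with $\int_0^1k^{-2c}|h|^2dk/k<\infty$. Applied to $1/W-1$ with $c=2$, it shows that $1/W=\hat\nu$ for a signed measure $\nu$ on $(0,1]$ with $\|\nu\|_m<\infty$ for all $m\ge0$.

Let $*$ be multiplicative convolution, so that $\|\nu*\mu\|_m\le\|\nu\|_m\|\mu\|_m$. Define
\begin{equation}
\Phi_z(t)=\nu*\Big(e^{-tk^\alpha}k^{-z}\frac{dk}{k}\Big),\qquad
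\hat\Phi_z(s,t)=\frac{\Gamma((s-z)/\alpha)}{\alpha W(s)}\,t^{(z-s)/\alpha}, \label{Phi}
\end{equation}
and $\bar P(t)=(\Res_0W)\,\Phi_0(t)$. For $\Re z<0$, the norm $\|\Phi_z(t)\|_m$ is a constant times $t^{(\Re z-m)/\alpha}$, and $\partial_t\Phi_z=-\Phi_{z-\alpha}$.

The measure $\bar P$ is the attractor of ref.~\cite{biggs}. For $n=1$,
\begin{equation}
\hat{\bar P}(s,t)=\frac{3\,\Gamma(1+s/5)}{s+3}\,t^{-s/5},\qquad \partial_t\bar P=-3\Phi_{-5}. \label{Pbar}
\end{equation}

We call a measure {\em admissible} if $\mu=(\beta_0k^2+\beta_1k^4)1_{(0,1)}dk+\mu'$ with
\[
N(\mu)=|\beta_0|+|\beta_1|+\|\mu'\|_0+\|\mu'\|_{-b}<\infty .
\]
Energy eigenstates, microcanonical windows and thermal states cut off at $K$ are admissible for every $b$. For admissible $\mu$, the transform $\hat\mu$ continues meromorphically to $\Re s>-b$, and we put $r_z(\mu)=\Res_z(W\hat\mu)$.

\medskip\noindent{\em Lemma 1. $\bar P(t)$ is a probability measure. For admissible $\mu$, all $t>0$ and $m\ge0$,}
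\begin{equation}
\Big\|S(t)\mu-\hat\mu(0)\bar P(t)-\sum_{z\in Z}r_z(\mu)\Phi_z(t)\Big\|_m\le C_mN(\mu)\,t^{-(m+b)/\alpha}. \label{L1}
\end{equation}

\noindent{\em Proof.} First let $\mu$ be $\delta_1$, $k^21_{(0,1)}dk$ or $k^41_{(0,1)}dk$, so that $\hat\mu$ is $1$, $1/(s+3)$ or $1/(s+5)$. In $\Re s\ge-b$, the function $W\hat\mu$ has at most simple poles, all in $\{0\}\cup Z$. Subtract them and the limit $\hat\mu(\infty)$, and apply Paley-Wiener. This gives $W\hat\mu=\hat G$, where
\[
G=\hat\mu(\infty)\delta_1+\Big(\sum_{z\in\{0\}\cup Z}r_zk^{-z}+h(k)\Big)1_{(0,1)}\frac{dk}k,\qquad
\int_0^1k^{-2b}|h|^2\frac{dk}k<\infty .
\]
We claim that
\begin{equation}
S(t)\mu=\nu*(e^{-tk^\alpha}G). \label{diag}
\end{equation}
Indeed, expanding in $t$ shows that for $\Re s>0$ both sides have the Mellin transform
$\sum_i(-t)^iW(s+i\alpha)\hat\mu(s+i\alpha)/(i!\,W(s))$.

Extend $h$ to $k>1$ by $h=-\sum r_zk^{-z}$. Since $\kappa<b$, the integral $\int_0^\infty k^{-2b}|h|^2dk/k$ is finite. By (\ref{diag}), the measure on the left of (\ref{L1}) equals
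\[
\nu*\big(\hat\mu(\infty)e^{-t}\delta_1+e^{-tk^\alpha}h\,dk/k\big).
\]
The Cauchy-Schwarz inequality bounds its norm by $C_mt^{-(m+b)/\alpha}$.

If $\mu$ is dilated by a factor $k$, then $S(t)\mu$ becomes the dilate of $S(k^\alpha t)\mu$. Hence $r_z$ is multiplied by $k^z$ and the error bound by $k^{-b}$. This covers every $\delta_k$, and integration against $\mu'$ proves (\ref{L1}).

Finally, (\ref{L1}) with $m>0$ shows that $\bar P(1)$ is a limit of rescaled positive measures, so it is positive. Its mass is $\lim_{s\downarrow0}\hat{\bar P}(s)=1$. $\Box$

\medskip
The next step is to restore the energy dependence of $A$. We use three terms.
\begin{itemize}
\item $B$ has {\em degree} $l\ge1$ if the functions $y\mapsto k^{-2l}B(k^2,k^2y)$ are bounded in $C^2[0,1]$ uniformly in $k>0$. By Taylor's theorem, $A$ minus its Taylor polynomial of degree $l-1$ has degree $l$.
\item A family of measures $F(t)$ has {\em order} $g$ if $\|F(t)\|_m\le C_m(1+t)^{-(m+g)/\alpha}$ for all $m\ge0$.
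\item A {\em source of order} $g$ is a finite sum of terms $V_BF(t)$, with $B$ of degree $l$ and $F$ of order $g-2l$. It is then also a source of every smaller order.
\end{itemize}

\noindent{\em Lemma 2. Let $J$ be a source of order $g$, and $U(t)=\int_0^tS(t-\tau)J(\tau)\,d\tau$. If $0<g<\kappa$, then $U$ has order $g$. If $g=\kappa+1$, then for $t\ge1$}
\begin{equation}
\Big\|U(t)-\sum_{z\in Z}\Phi_z(t)\int_0^\infty r_z(J(\tau))\,d\tau\Big\|_m\le C_mt^{-(m+b)/\alpha}. \label{L2}
\end{equation}

\noindent{\em Proof.} The measure $V_B\delta_k$ has zero mass. It is $k^{\alpha+2l}$ times the dilate by $k$ of a measure on $(0,1]$, made of an atom at $1$ and a density $\beta_0u^2+\beta_1u^4+O(u^6)$, with uniform bounds. As $b<7$, that measure has uniformly bounded $N$. Lemma 1 and scaling therefore give
\begin{gather*}
\|V_B\delta_k\|_m\le Ck^{\alpha+2l+m},\qquad |r_z(V_B\delta_k)|\le Ck^{\alpha+2l-\kappa},\\
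\Big\|S(t)V_B\delta_k-\sum_zr_z(V_B\delta_k)\Phi_z(t)\Big\|_m\le Ck^{\alpha+2l-b}\,t^{-(m+b)/\alpha}.
\end{gather*}
All these powers of $k$ are positive. Integrating against $F(\tau)$ and setting $T=1+\tau$, we get
\begin{gather}
\|J(\tau)\|_m\le CT^{-1-(m+g)/\alpha},\qquad |r_z(J(\tau))|\le CT^{-1+(\kappa-g)/\alpha},\label{e1}\\
\Big\|S(t)J(\tau)-\sum_zr_z(J(\tau))\Phi_z(t)\Big\|_m\le CT^{-1+(b-g)/\alpha}\,t^{-(m+b)/\alpha}.\label{e2}
\end{gather}

The first bound shows that $U$ is bounded for $t\le1$. For $t\ge1$ it shows that the range $t/2<\tau<t$ contributes $O(t^{-(m+g)/\alpha})$. On $\tau<t/2$ we use (\ref{e2}) at time $t-\tau$. If $g<\kappa$, both the main term and the error integrate to $O(t^{-(m+g)/\alpha})$.

If $g=\kappa+1>b$, the error is integrable in $\tau$ and contributes $O(t^{-(m+b)/\alpha})$. In the main term we use
\[
\|\Phi_z(t-\tau)-\Phi_z(t)\|_m\le C\tau\,t^{-1-(m+\kappa)/\alpha}.
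\]
By (\ref{e1}), replacing $\Phi_z(t-\tau)$ by $\Phi_z(t)$ and extending the integral to infinity then costs $O(t^{-(m+\kappa+1)/\alpha})$. $\Box$

\medskip
We can now describe the solutions of the full equation (\ref{master}). Write $V=V_{A-1}$.

\medskip\noindent{\em Theorem 1. Let $P,P'$ be solutions with admissible initial states, and let $D=P-P'$. For $t\ge1$ and $m\ge0$,}
\begin{gather}
\|P(t)-\bar P(t)\|_m\le C_mt^{-(m+2)/\alpha}, \label{T1a}\\
\Big\|D(t)-\sum_{z\in Z}\xi_z\Phi_z(t)\Big\|_m\le C_mt^{-(m+b)/\alpha}, \label{T1b}
\end{gather}
{\em where}
\begin{equation}
\xi_z=r_z(D(0))+\int_0^\infty r_z(VD(\tau))\,d\tau . \label{xi}
\end{equation}
{\em If the gradient of $A$ at the origin is non-zero, as it is for the scalar and the photon, then $\|P-\bar P\|_0$ is not $o(t^{-2/\alpha})$. For an arbitrary initial state on $(0,K]$ one still has $\|P-\bar P\|_0\to0$.}

\medskip\noindent{\em Proof.} For $m>0$ let $Y=\int k^mdP$. Jensen's inequality gives
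\[
\dot Y\le-(\min A)\,\phi(m)\,Y^{1+\alpha/m},
\]
so $P$ has order $0$. Then $VP$ is a source of order $2<\kappa$. Duhamel's formula
\[
P(t)=S(t)P(0)+\int_0^tS(t-\tau)VP(\tau)\,d\tau
\]
and the two lemmas give (\ref{T1a}). An arbitrary initial state is a mixture of eigenstates, so the last claim follows by dominated convergence.

The same formula holds for $D$. Since $D(0)$ has zero mass, $S(t)D(0)$ has order $\kappa$. If $D$ has order $g\ge0$, then $VD$ is a source of order $g+2$, and Lemma 2 shows that $D$ has order $\min(g+2,\kappa-1)$. Starting from $g=0$, we reach $\kappa-1$ in finitely many steps. Now $VD$ is a source of order $\kappa+1$, and (\ref{L1}) and (\ref{L2}) give (\ref{T1b}).

For sharpness, let $A_i$ be the Taylor term of $A$ of degree $i$, and put
\begin{equation}
a_i(s)=c_n\int_0^1(1-u^s)u^2(1-u^2)^nA_i(1,u^2)\,du . \label{ai}
\end{equation}
If $A_1\ne0$, then $a_1(m)\neq0$ for some $m>0$. Suppose $\|P-\bar P\|_0=o(t^{-2/\alpha})$. The inequality $\|\mu\|_{m'}^2\le\|\mu\|_0\|\mu\|_{2m'}$ then turns (\ref{T1a}) into a little-$o$ bound for every weight. So $X=\int k^md(P-\bar P)$ is $o(t^{-(m+2)/\alpha})$ and obeys
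\[
\dot X=-a_1(m)\int k^{m+\alpha+2}d\bar P+o(t^{-1-(m+2)/\alpha}).
\]
Integrating from $t$ to infinity gives $X\sim ct^{-(m+2)/\alpha}$ with $c\ne0$, a contradiction. $\Box$

\medskip
It remains to see that the amplitudes $\xi_z$ are really present.

\medskip\noindent{\em Theorem 2. Let $n=3$ or $7$, or let $n=1$ with $A$ given by (\ref{As}). Then $\xi_z\neq0$ for the initial states $\delta_\epsilon$ and $\delta_{\epsilon/2}$, for all small $\epsilon$. Whenever $\xi_z\ne0$, the distance $\|D(t)\|_0$ lies between two positive multiples of $t^{-\kappa/\alpha}$ for large $t$.

In the scalar case, if both initial states vanish near $k=0$, the leading term of $D$ is a time lag, $-t_*\,\partial_t\bar P$, with}
\begin{equation}
t_*=\int_0^\infty d\tau\int\Big(1-\frac{k^2}{\sinh^2k}\Big)^2dD(\tau). \label{lag}
\end{equation}

\noindent{\em Proof.} For $n=1$ the two-sided bound is immediate from (\ref{T1b}). For $n=3,7$ the leading term has norm
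\[
2|\xi_z|\,t^{-\kappa/\alpha}\,\|\Re(e^{i\theta}\Phi_z(1))\|_0
\]
for a real phase $\theta$ depending on $t$. By (\ref{Phi}), $\Phi_z(1)$ and $\Phi_{\bar z}(1)$ are linearly independent. So the last factor is bounded away from zero.

Take $D(0)=\delta_\epsilon-\delta_{\epsilon/2}$, and measure $k$ in units of $\epsilon$ and $t$ in units of $\epsilon^{-\alpha}$. The rescaled difference $D_\epsilon$ starts from $\delta_1-\delta_{1/2}$, with $K=1$ and $A(\epsilon^2x,\epsilon^2y)$ in place of $A$. The constants above depend only on $K$, $\min A$, the initial data and the bound defining the degree of $A-1$. That bound is now $O(\epsilon^2)$. Hence (\ref{T1b}) is uniform in $\epsilon$, and the integral in (\ref{xi}) is $O(\epsilon^2)$ in the new units. For $n=3,7$ this gives
\[
\xi_z=\epsilon^z\big[(1-2^{-z})\Res_zW+O(\epsilon^2)\big]\ne0 .
\]

For the scalar, $r_{-5}(\mu)=\frac25\beta_1$, where $\beta_1$ is the coefficient of $p^4$ in the density of $\mu$ near $0$. Put $\sigma=k^2/\sinh^2k$. From (\ref{As}),
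\[
r_{-5}(V\delta_k)=3\,\partial_y\big[(k^2-y)(A(k^2,y)-1)\big]_{y=0}
=3\Big[(1-\sigma)^2+\tfrac23k^2\sigma\Big].
\]
By (\ref{Pbar}) and (\ref{xi}), formula (\ref{lag}) follows once we show that the term $k^2\sigma$ drops out.

Test (\ref{master}) against the indicator function of $(0,\eta]$. The rate of entry from $k$ is $\frac52\eta^3k^2\sigma+O(\eta^5)$, uniformly in $k\le K$. This includes $k\le\eta$, where the rate is zero. Since $\|D(\tau)\|_0\le C/(1+\tau)$, for small $\eta$ and $t\ge2$ we get
\[
\int_0^td\tau\int k^2\sigma\,dD(\tau)=O(\eta^{-3}t^{-1}+\eta^2\ln t).
\]
With $\eta=t^{-1/4}$ this tends to zero, which proves (\ref{lag}).

Finally, $(1-\sigma)^2=k^4/9+O(k^6)$. As $\epsilon\to0$, we have $D_\epsilon(\tau)\to S(\tau)(\delta_1-\delta_{1/2})$, while $\|D_\epsilon(\tau)\|_4\le C(1+\tau)^{-9/5}$ uniformly. For this initial difference, (\ref{diag}) holds with $G=\delta_1-\delta_{1/2}+3\cdot1_{(1/2,1)}dk/k$. Dominated convergence yields
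\[
\lim_{\epsilon\to0}\epsilon\,t_*=\frac1{9W(4)}\int\frac{dG}{k}=\frac19\cdot\frac47\cdot2=\frac8{63}\neq0.\qquad\Box
\]

\medskip
Notice that $\xi_z$ is linear in $D(0)$, so it vanishes only on a proper subspace of initial differences. Notice also that in the truncated scalar equation an energy eigenstate is forgotten exponentially fast \cite{biggs}. The $1/t$ memory is due entirely to the energy dependence of (\ref{As}).

We now compute the scalar state down to this order. Let $\psi$ be the digamma function, and define
\begin{align}
q_0(s)&=1,\qquad q_1(s)=\frac{4(s+2)(s+12)}{105(s+5)},\qquad q_2(s)=w(s)-w(-4),\\
w(s)&=\frac{8s^2}{11025}+\frac{368s}{33075}+\frac{24}{175(s+5)}-\frac8{35(s+7)}\nonumber\\
&\qquad+\frac4{105}\Big[\psi\Big(\frac{s+5}5\Big)-\psi\Big(\frac{s+7}5\Big)\Big].
\end{align}
Let $F_j(t)$, for $j=0,1,2$, be the measure with
\begin{equation}
\hat F_j(s,t)=\frac{3s}{5(s+3)}\,\Gamma\Big(\frac{s+2j}5\Big)\,q_j(s)\,t^{-(s+2j)/5}. \label{Fj}
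\end{equation}
In particular $F_0=\bar P$.

\medskip\noindent{\em Theorem 3. For the scalar rates (\ref{As}) and any admissible initial state there is a number $t_0$ such that, for $t\ge1$ and $m\ge0$,}
\begin{equation}
\big\|P-F_0-F_1-F_2+t_0\,\partial_tF_0\big\|_m\le C_mt^{-(m+b)/5}. \label{T3}
\end{equation}
{\em For two states vanishing near $k=0$, the values of $t_0$ differ by (\ref{lag}).}

\medskip\noindent{\em Proof.} We have $q_1(-2)=q_2(-4)=0$. Hence in $\Re s>-7$ the functions (\ref{Fj}) have at most simple poles, at $-3$ and $-5$. They also decay exponentially along vertical lines. By Mellin inversion and a shift of contour, each $F_j(t)$ is admissible and has finite moments of all positive orders. Moreover $F_1$ and $F_2$ have zero mass.

Expanding (\ref{As}) gives $A_1=-(x-y)/3$ and $A_2=(x-y)(3x+y)/45$. Then (\ref{ai}) gives
\begin{align*}
a_1(s)&=-\frac4{21}\,\frac{s(s^2+15s+71)}{(s+3)(s+5)(s+7)},\\
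a_2(s)&=\frac8{189}\,\frac{s(s^3+24s^2+206s+618)}{(s+3)(s+5)(s+7)(s+9)}.
\end{align*}

We claim that $\partial_tF_j=\sum_{i=0}^jV_{A_i}F_{j-i}$. Since $\widehat{V_{A_i}\mu}(s)=-a_i(s)\hat\mu(s+5+2i)$ and $a_0=\phi$, this is equivalent to
\begin{equation}
q_j(s)-q_j(s+5)=\frac{s+3}s\sum_{i=1}^ja_i(s)\,\frac{s+5+2i}{s+8+2i}\;q_{j-i}(s+5+2i). \label{rec}
\end{equation}
For $j=0$ it is trivial. For $j=1$ both sides equal $-\frac4{21}-\frac4{(s+5)(s+10)}$. For $j=2$ the right side has the partial fraction expansion
\[
\frac8{189}-\frac{16(s+16)}{2205}-\frac4{75(s+5)}-\frac{24}{175(s+10)}-\frac4{105(s+7)}+\frac8{35(s+12)}.
\]
This equals $w(s)-w(s+5)$, because $\psi(x+1)-\psi(x)=1/x$.

Now put $F=F_0+F_1+F_2$ and $D(t)=P(t)-F(t+1)$. Then $D$ has zero mass and order $0$, and $D(0)$ is admissible. By the claim,
\[
\partial_tD=V_1D+VD+J,\qquad J(t)=\sum_{j=0}^2V_{A-A_0-\dots-A_{2-j}}F_j(t+1).
\]
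In the $j$-th term the kernel has degree $3-j$ and the measure has order $2j$. So $J$ is a source of order $6=\kappa+1$, and the iteration in the proof of Theorem 1 applies with $VD+J$ in place of $VD$. It gives $D=\xi\Phi_{-5}+O(t^{-(m+b)/5})$ in $\|\cdot\|_m$, for some number $\xi$.

Also $F(t+1)=F(t)+\partial_tF_0(t)+O(t^{-(m+7)/5})$. With (\ref{Pbar}) this proves (\ref{T3}), where $t_0=\xi/3-1$. The last assertion follows from Theorem 2. $\Box$

\medskip
The mass-charge ratio is obtained by setting $s=m=2$. Gauss's digamma theorem gives
\[
\psi(\tfrac25)+\psi(\tfrac35)-\psi(\tfrac15)-\psi(\tfrac45)=2\sqrt5\,\ln\tfrac{1+\sqrt5}2,
\]
which evaluates $q_2(2)$. The evaporation law of the RN hole coupled to a massless scalar field is therefore
\begin{align}
\frac{\langle M\rangle}Q=1+\frac{3}{25\pi^2Q^4}\Big[&\,\Gamma(\tfrac25)\,t^{-2/5}+\frac{32}{105}\,\Gamma(\tfrac45)\,t^{-4/5}\nonumber\\
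&+\Big(\frac{143}{3675}+\frac{8\sqrt5}{105}\ln\frac{1+\sqrt5}2\Big)\Gamma(\tfrac65)\,t^{-6/5}\nonumber\\
&+\Gamma(\tfrac75)\,t_0\,t^{-7/5}+O(t^{-(b+2)/5})\Big]. \label{law}
\end{align}
For eigenstates, microcanonical windows and cut-off thermal states, the error exponent can be taken arbitrarily close to $8/5$.

Three physical cases can now be distinguished.

For scalar emission, the first term of (\ref{law}) is the one given by the attractor of ref.~\cite{biggs}. The second and third terms do not depend on the initial state, and both slow the approach to extremality. The initial state first enters through the single number $t_0$. By Theorem 2 it does enter there, so the three terms are all that can be predicted without knowing that state.

For photon emission by a $j=1/2$ hole, two initial states do not differ by a time lag. By (\ref{Phi}) and (\ref{T1b}), their mean masses satisfy
\begin{equation}
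\langle M\rangle-\langle M\rangle'=C\,t^{-8/9}\cos\Big(\frac{\sqrt{26}}9\ln t+\theta\Big)+o(t^{-8/9}),
\end{equation}
with $C\ne0$ exactly when $\xi_z\ne0$. The two mass curves then cross infinitely often.

For pair emission by a $j=0$ hole the same holds, with approximately $t^{-0.2939}\cos(0.3126\ln t+\theta)$. The distributions themselves approach each other only as $t^{-0.176\ldots}$. Reducing their distance tenfold takes a time longer by a factor of about $5\times10^5$.

These statements are theorems about the master equation (\ref{master}), whose golden-rule derivation we have taken from refs.~\cite{bipu,biggs}. They concern the occupation probabilities of the mass eigenstates near extremality, between two emissions of charge, and do not cover the range $|Q|\ll M$ of ref.~\cite{moniz}. For large $Q$ the interval between charged emissions is exponentially long \cite{bipu}, so it can contain many of the oscillations found here. At exponentially small energies the discreteness of the spectrum alters the rates \cite{mt}, and that regime is not treated.

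\end{document}
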